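\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\pc}{\mathrm{P}_{\!c}}
\newcommand{\po}{\mathrm{P}_{\!0}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tG}{\widetilde G}

\title[Dispersive estimates for Pauli and Dirac operators]{Sharp dispersive estimates for Pauli and Dirac operators in dimension two}
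\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global $L^1\to L^\infty$ estimates for the Pauli and Dirac evolutions in the plane. The magnetic field is bounded and decays faster than $|x|^{-2}$ by some power. Its size and flux are arbitrary, and neither smoothness nor any spectral condition is required. The decay rates are explicit functions of the flux, and they are optimal whenever they are slower than the free ones. The proof rests on a quadratic differential equation for the resolvent kernel which contains the field but not the vector potential.

As an application we determine, up to the endpoint, which Strichartz estimates hold for the Pauli operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction and outline of the paper}

\subsection{The set up}
Let $B$ be a magnetic field in $\R^2$ and $A$ a bounded vector potential with ${\rm curl}\,A=B$. Put $\Pi=-i\nabla-A$ and $Q=\Pi_1-i\Pi_2$, and let $\sigma_j$ be the Pauli matrices. The Dirac operator of mass $m\ge0$ and the Pauli operator act in $L^2(\R^2;\C^2)$ as
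\[
D_m=D+m\sigma_3,\qquad D=\sigma\cdot\Pi=\begin{pmatrix}0&Q\\ Q^*&0\end{pmatrix},\qquad
P=D^2=\begin{pmatrix}P_-&0\\0&P_+\end{pmatrix},\qquad P_\pm=\Pi^2\pm B .
\]
For $B=0$ the groups $e^{-itP}$, $e^{-itD_m}$ $(m>0)$ and $e^{-itD}$ decay from $L^1$ to $L^\infty$ like $t^{-1}$, $t^{-1}$ and $t^{-1/2}$, the last two with a loss of derivatives. We ask what becomes of these estimates in a magnetic field.

For electric potentials such questions have been studied in depth. See \cite{jss} for Schr\"odinger operators in dimension at least three, \cite{sch,eg0} for dimension two, and \cite{eg,egt,egg} for planar Dirac operators. A magnetic field brings three new difficulties. The perturbation has the order of the operator $D$ itself, so it is not small at high energy. If the flux
\[
\alpha=\frac1{2\pi}\int_{\R^2}B(x)\,dx
\]
is not zero, then the perturbation is of long range in every gauge. Finally, by the Aharonov--Casher theorem \cite{ac}, the threshold always carries a resonance, and for $|\alpha|>1$ also an eigenvalue.

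The threshold was analyzed by Kova\v r\'\i k \cite{ko}. For smooth fields decaying faster than $|x|^{-7}$ he found the long time asymptotics of $e^{-itP}$, and of the low energy part of $e^{-itD_m}$, between weighted $L^2$ spaces. He raised the problem of passing to the $L^1\to L^\infty$ setting. The estimates of this type that we know of in the plane concern explicitly solvable fields: the Aharonov--Bohm field (see \cite{fffp} for the Schr\"odinger equation, and \cite{cdyz} with its references for the Dirac equation) and the constant field \cite{yin}. Strichartz estimates are known for spinless particles and several Aharonov--Bohm poles \cite{yz}. In dimension three, Beceanu and Kwon \cite{bk} proved the Schr\"odinger dispersive estimate for short range vector potentials with four derivatives and a regular threshold.

In this paper we solve the problem of \cite{ko} for every flux and at all energies.

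\subsection{Main results}
Write $\jp x=(1+|x|^2)^{1/2}$. Our only hypothesis is the following.

\begin{assumption}\label{ass}
$B:\R^2\to\R$ is measurable and $|B(x)|\le C\jp x^{-\rho}$ for some $\rho>2$.
\end{assumption}

Let $\po$ be the orthogonal projection onto $\ker D=\ker P$, and let $\pc=1-\po$. The results depend on the field through the exponent
\begin{equation}\label{beta}
\beta=|\alpha|\quad\text{if }|\alpha|\le1,\qquad\qquad \beta=1-{\rm dist}(\alpha,\Z)\quad\text{if }|\alpha|\ge1 .
\end{equation}
Thus $0\le\beta\le1$, and $\beta=1$ exactly when $\alpha$ is a non-zero integer. For $t>0$ put
\begin{equation}\label{PhiW}
\Phi(t)=\begin{cases}t^{\beta-1},&\beta<1,\\[2pt] 1/\log(2+t),&\beta=1,\end{cases}
\qquad\qquad
W_t(x)=\begin{cases}1+(\sqrt t/\jp x)^{\beta},&\beta<1,\\[2pt] 1+\sqrt{t\,\Phi(t)}/\jp x,&\beta=1.\end{cases}
\end{equation}

\subsubsection*{\bf The Pauli operator}
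Let $\alpha\ge0$. Theorem \ref{thm-pauli} states that for all $t>0$ the integral kernels satisfy
\begin{equation}\label{main-pauli}
|e^{-itP_+}(x,y)|\le \frac Ct,\qquad\qquad |e^{-itP_-}\pc(x,y)|\le \frac Ct\,W_t(x)\,W_t(y).
\end{equation}
One spin component therefore disperses at the free rate. So does the other one outside the disc of radius $\sqrt t$. In particular,
\begin{equation}\label{main-pauli2}
\|e^{-itP}\pc\|_{L^1\to L^\infty}\le C\begin{cases}t^{-1},&0<t\le1,\\ \Phi(t),&t\ge1.\end{cases}
\end{equation}

\subsubsection*{\bf The Dirac operator}
By Theorem \ref{thm-dirac}, for $t\ge1$,
\begin{align}
\|e^{-itD_m}\jp D^{-s}\pc\|_{L^1\to L^\infty}&\le C\,\Phi(t) &&(m>0,\ s>2),\label{main-massive}\\
\|e^{-itD}\jp D^{-s}\pc\|_{L^1\to L^\infty}&\le C\big(t^{-1/2}+\Phi(t^2)\big) &&(s>3/2).\label{main-massless}
\end{align}
The conditions on $s$ are the usual ones for the free equations. Theorem \ref{thm-sharp} shows that the rates in \eqref{main-pauli2}--\eqref{main-massless} cannot be improved when they are slower than the free rates. Hence the massless equation keeps its free decay if and only if $\beta\le3/4$, that is, if and only if
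\[
|\alpha|\le 3/4,\qquad\text{or}\qquad |\alpha|>1\ \text{ and }\ {\rm dist}(\alpha,\Z)\ge1/4 .
\]

\subsubsection*{\bf Applications}
Let $2<p<\infty$ and $1/q+1/p=1/2$. In Section \ref{sec-str} we prove that
\begin{equation}\label{main-str}
\|e^{-itP}\pc f\|_{L^q_t(\R;L^p_x)}\le C\|f\|_{L^2}
\end{equation}
holds if $p\beta<2$ and fails if $p\beta>2$. For non-zero integer flux it fails for every such $p$.

\subsection{Key ingredients of the proof}

\subsubsection*{\bf An equation for the resolvent kernel}
The commutators of $D$ with the gauge covariant boosts and dilation involve $B$ but not $A$. They combine into an ordinary differential equation in $\lambda$ for the kernel of $(D-\lambda)^{-1}$, see Lemma \ref{lem-id}. Its right side is quadratic in the kernel and integrated against $B$. We solve it downwards along vertical lines in the $\lambda$-plane. The use of such commutators goes back to Klainerman \cite{kl}, and Sato, Miwa and Jimbo \cite{smj} derived equations of a related kind for Dirac operators with branch points.

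\subsubsection*{\bf The reference operator}
If the field varies on a scale much larger than the wavelength, the quadratic term is controlled by a bootstrap argument. This covers high energies. At low energy we spread the central part of the field over many wavelengths, keeping the flux, and use the resulting operator as a reference. The comparison uses the cut-off resolvent identities of black box scattering \cite[Ch.~4]{dz} and a compactness argument in the spirit of \cite{ag}.

\subsubsection*{\bf Separating the dynamics from the threshold}
Localize the Dirac group to frequencies of size $N$, and measure it in $L^2$ between two discs of radius comparable to $1/N$. Theorem \ref{thm-loc} says that it then obeys the same weighted $L^1$ bound in time as the free group, uniformly in $N>0$. Bounds of this form were used by Beceanu and Goldberg \cite{bg} for potentials in $\R^3$. The zero modes are invisible at this level. They enter only through a time independent inequality which passes from local $L^2$ norms to point values, Proposition \ref{prop-bern}. No resolvent expansion is needed.

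\subsection{Remarks}
{\bf Comparison with local decay.} The rate $\Phi(t)$ is the one found in \cite{ko} between weighted spaces. So removing the weights costs nothing in the slowly decaying spin component.

{\bf Aharonov--Bohm fields.} Weights like $W_t$ and a restriction of the form $p<2/\beta$ also occur in \cite{cdyz}. There the exponent is ${\rm dist}(\alpha,\Z)$ and comes from the singularity at the pole. For a bounded field the exponent \eqref{beta} is not periodic in $\alpha$, and it is largest at integer flux.

{\bf Limitations.} We do not treat electric potentials or the endpoint $p\beta=2$ in \eqref{main-str}. The constants depend on $B$.

\medskip
{\bf Convention:} The map $u\mapsto\sigma_1\bar u$ turns $D_m$ into $-D_m$ with $A$ replaced by $-A$, and it interchanges the spin components. We therefore assume from now on that $\alpha\ge0$. Negative times are covered by taking adjoints.

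\section{\bf Preliminary results}

We identify $\R^2$ with $\C$, denote by $U(x,R)$ the open disc, and write spinors as $u=(u^\up,u^\dn)$. The symbol $\|\cdot\|$ stands for the $L^2$ norm or the operator norm on $L^2$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Fix
\[
0<\eps\le\min\{\tfrac12,\rho-2\},\qquad \gamma=\eps/4,\qquad \bb_L(x)=L^{-2}\jp{x/L}^{-2-\eps}.
\]
Then $|B|\lesssim\bb_1$, and $\int\bb_L$ does not depend on $L$.

\subsection{The gauge and the zero modes}
Two bounded vector potentials with the same curl differ by the gradient of a Lipschitz function. All our estimates are invariant under such a change. Unless stated otherwise we take
\[
A=(\partial_2h,-\partial_1h),\qquad h(x)=-\frac1{2\pi}\int B(y)\log|x-y|\,dy .
\]
The function $h$ is $C^1$. Splitting the integral at $|y|=|x|/2$ gives, for $|x|\ge1$,
\begin{equation}\label{h}
h(x)=-\alpha\log|x|+O(|x|^{-\eps}),\qquad A(x)=\alpha\,\frac{(-x_2,x_1)}{|x|^2}+O(|x|^{-1-\eps}).
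\end{equation}
Thus $e^{h}\asymp\jp x^{-\alpha}$ and $|A|\lesssim\jp x^{-1}$. The operator $D$ is self-adjoint on $H^1$, it satisfies $\sigma_3D\sigma_3=-D$, and
\begin{equation}\label{Q}
Q=-2i\,e^{-h}\,\partial\,e^{h},\qquad Q^*=-2i\,e^{h}\,\bar\partial\,e^{-h}.
\end{equation}
For $\alpha>0$ write $\alpha=n+\alpha'$ with an integer $n\ge0$ and $0<\alpha'\le1$, and let
\[
\phi_j(x)=(x_1+ix_2)^je^{h(x)},\qquad 0\le j\le n .
\]
These functions solve $Q^*\phi_j=0$. By the Aharonov--Casher theorem, $\ker D$ is spanned by the spinors $(\phi_j,0)$ with $j<n$, and it is trivial if $\alpha=0$. Note that $\beta=\alpha'$ if $n=0$, and $\beta=\max\{\alpha',1-\alpha'\}$ if $n\ge1$.

We shall use the following special case of the main theorem of \cite{ahk}. If $B$ and $V$ are bounded and $|x|(|B|+|V|)\to0$ at infinity, then $\Pi^2+V$ has no positive eigenvalues. With $V=\pm B$ this shows that $D$ has no non-zero eigenvalues.

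\subsection{Weighted Cauchy formulas}
The kernels in the next proof are of the type introduced in \cite{ba}.

\begin{lem}\label{lem-cauchy}
Let $u\in H^1(\R^2)$ have compact support and let $k\ge0$ be an integer. Then
\begin{equation}\label{cauchy1}
|u(x)|\lesssim\int\frac{|Qu(y)|}{|x-y|}\Big(\frac{\jp x}{\jp y}\Big)^{\alpha-k}dy .
\end{equation}
Moreover, there is a holomorphic polynomial $p$ of degree less than $k$ ($p=0$ if $k=0$) such that
\begin{equation}\label{cauchy2}
|u(x)-p(x)e^{h(x)}|\lesssim\int\frac{|Q^*u(y)|}{|x-y|}\Big(\frac{\jp y}{\jp x}\Big)^{\alpha-k}dy .
\end{equation}
\end{lem}

\begin{proof}
A compactly supported $v\in H^1$ satisfies $v(x)=\pi^{-1}\int(x-y)^{-1}\bar\partial v(y)\,dy$. For \eqref{cauchy1} apply this to $v(y)=e^{h(y)}\overline{u(y)}\,(1+y\bar x)^k(1+|x|^2)^{-k}$. For \eqref{cauchy2} apply it to $v=e^{-h}u$, and note that
\[
\frac1{x-y}-\frac1{x-y}\Big(\frac{1+x\bar y}{1+|y|^2}\Big)^k
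\]
is a polynomial in $x$ of degree less than $k$. In both cases use \eqref{Q} and $|1+x\bar y|\le\jp x\jp y$.
\end{proof}

Let $\nu\in[0,1)$ be the fractional part of $\alpha$. We use \eqref{cauchy1} only with $\alpha-k=\nu$. Its kernel is then bounded by
\begin{equation}\label{kern}
|x-y|^{-1}+|x-y|^{\nu-1}|y|^{-\nu}.
\end{equation}

\begin{cor}\label{cor-poinc}
If $u\in H^1$ is supported in $U(0,R)$, then $\|u\|\lesssim R\,\|Qu\|$.
\end{cor}

\begin{proof}
On $L^2(U(0,R))$ the first term in \eqref{kern} has norm $O(R)$ by Young's inequality. The second one equals the first if $\nu=0$, and it has Hilbert--Schmidt norm $O(R)$ if $\nu>0$.
\end{proof}

\subsection{The commutator identity}
Let $G=G(\lambda)=(D-\lambda)^{-1}$ with ${\rm Im}\,\lambda>0$. Primes denote derivatives in $\lambda$, and $\{\cdot,\cdot\}$ is the anticommutator. Put $C_1=-B\sigma_2$ and $C_2=B\sigma_1$.

\begin{lem}\label{lem-id}
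If $A$ and $B$ are bounded, then, with summation over $j=1,2$,
\begin{equation}\label{id}
\lambda\big(G''+[x_j,[x_j,G]]\big)-\tfrac i2\{\sigma_j,[x_j,G]\}=G'\,C_j\,[x_j,G]-[x_j,G]\,C_j\,G' .
\end{equation}
\end{lem}

\begin{proof}
We have $G'=G^2$, $G''=2G^3$ and $[x_j,G]=-iG\sigma_jG$. With $Y=\sigma_jG\sigma_j$ the left side of \eqref{id} is therefore
\begin{equation}\label{id2}
2\lambda\,G(G-Y)G-\tfrac12\{Y,G\}.
\end{equation}
Since $[\Pi_1,\Pi_2]=iB$, we have $[D,\Pi_j]=iC_j$ as maps $H^1\to H^{-1}$. Hence $GC_jG=-i[\Pi_j,G]$, and the right side of \eqref{id} equals $-GZG$, where
\[
Z=[\Pi_j,G]\sigma_j-\sigma_j[\Pi_j,G]=\Pi_jG\sigma_j+\sigma_jG\Pi_j-2-2\lambda G .
\]
Inserting $\Pi_j=\frac12\{D-\lambda,\sigma_j\}+\lambda\sigma_j$ we find $Z=\frac12\{D-\lambda,Y\}+2\lambda(Y-G)$. So $-GZG$ equals \eqref{id2}.
\end{proof}

\section{\bf Pauli operator; zero modes and pointwise bounds}

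This section contains everything in the paper that depends on the value of $\beta$. For $N>0$ let
\[
w_N(x)=1+(N\jp x)^{-\beta}\quad\text{if }\beta<1,\qquad\qquad w_N(x)=1+\frac1{N\jp x\log(2+1/N)}\quad\text{if }\beta=1,
\]
and let $\bar w_N=\sup_xw_N(x)$. We fix a radial function $0\le\theta\le1$ in $C_0^\infty(U(0,2))$ which equals one on $U(0,1)$, and put $\theta_R=\theta(\cdot/R)$.

\subsection{Upper bounds}

\begin{lem}\label{lem-ell}
If $0<R\le\jp x/2$, then $|f(x)|\lesssim R^{-1}\sum_{k=0}^2R^k\|D^kf\|_{L^2(U(x,R))}$.
\end{lem}

\begin{proof}
On $U(x,R)$ we have $|A|\lesssim1/R$. After rescaling to the unit disc, $D$ is a bounded perturbation of $-i\sigma\cdot\nabla$. By interior regularity $f$ and $Df$ lie in $H^1_{\rm loc}\subset L^4_{\rm loc}$. Hence $f\in W^{1,4}_{\rm loc}\subset L^\infty_{\rm loc}$, with the corresponding bounds.
\end{proof}

\begin{prop}\label{prop-bern}
Let $N>0$, $f\in{\rm dom}\,D^6$ and $u=N^{-1}Df$. Then for every $x$,
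\[
|u^\up(x)|\lesssim Nw_N(x)\,\mathcal N,\qquad |u^\dn(x)|\lesssim N\mathcal N,\qquad\text{where}\quad \mathcal N=\max_{0\le k\le6}\|(D/N)^kf\|_{L^2(U(x,5/N))}.
\]
\end{prop}

\begin{proof}
Put $R=1/N$. If $\jp x\ge R$, apply Lemma \ref{lem-ell} with radius $R/2$. So let $\jp x<R$ and $\mathcal N=1$, and put $u_k=(D/N)^kf$. By Lemma \ref{lem-ell},
\begin{equation}\label{crude}
|u_k(y)|\lesssim\jp y^{-1}\qquad(|y|\le2R,\ k\le4).
\end{equation}
In particular $u_k=O(N)$ for $R\le|y|\le2R$. Hence for $k\le4$,
\begin{equation}\label{cut}
|Q(\theta_Ru_k^\dn)|\lesssim N|u_{k+1}^\up|+N^2,\qquad |Q^*(\theta_Ru_k^\up)|\lesssim N|u_{k+1}^\dn|+N^2 .
\end{equation}
All points in this proof lie in $U(0,2R)$. The bounds in the following three steps are already known outside $U(0,R)$, so it suffices to prove them for $\theta_Ru_k$.

\smallskip
\emph{Step 1: a weak bound on the lower component.} Let $k\le3$ and $F=Q(\theta_Ru_k^\dn)$. Then $\|F\|\lesssim N$ and $|F(y)|\lesssim N/\jp y$. Apply \eqref{cauchy1} at a point $z$. Use the pointwise bound on $F$ where $|y-z|\le\jp z/2$, and the Cauchy--Schwarz inequality elsewhere. Since $\nu<1$, this gives
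\begin{equation}\label{step1}
|u_k^\dn(z)|\lesssim N\log^{1/2}(2+R/\jp z).
\end{equation}

\emph{Step 2: the upper component.} We claim that $|u_k^\up|\lesssim Nw_N$ for $k=1,2$. If $\alpha=0$, this follows from \eqref{cut}, \eqref{step1} and \eqref{cauchy2} with $p=0$. Let $\alpha>0$, and apply \eqref{cauchy2} with a polynomial of degree at most $n$. The exponent is then $\alpha'-1$. By \eqref{cut} and \eqref{step1} the right side of \eqref{cauchy2} at a point $z$ is at most
\[
CN^2\int_{|y|\le2R}\frac{(R/|y|)^{1-\alpha'/2}}{|z-y|}\,dy\lesssim N .
\]
Thus
\begin{equation}\label{expand}
\theta_Ru_k^\up=\sum_{j=0}^nc_j\phi_j+O(N)\qquad\text{on }U(0,2R).
\end{equation}
To estimate the $c_j$ we take the scalar product with $\theta_R\phi_i$. Since $u_k^\up=N^{-1}Qu_{k-1}^\dn$ and $Q^*\phi_i=0$,
\[
|\jp{\theta_R^2\phi_i,u_k^\up}|\le N^{-1}\|Q^*(\theta_R^2\phi_i)\|\lesssim R^{\,i+1-\alpha}.
\]
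We obtain $\sum_j\Gamma_{ij}c_j=d_i$, where $\Gamma_{ij}=\int\theta_R\bar\phi_i\phi_j$ and
\[
|d_n|\lesssim R^{1-\alpha'},\qquad\qquad |d_i|\lesssim\begin{cases}R^{-\alpha'},&\alpha'<1,\\ R^{-1}\log2R,&\alpha'=1,\end{cases}\qquad(i<n).
\]
Because $e^{2h}\asymp\jp y^{-2\alpha}$ and $\theta_R$ is radial, the matrix $\Gamma$ is comparable, as a quadratic form, to ${\rm diag}(1,\dots,1,\Gamma_*)$. Here $\Gamma_*=R^{2-2\alpha'}$ if $\alpha'<1$, and $\Gamma_*=\log2R$ if $\alpha'=1$. It follows that $\Gamma_*|c_n|^2\lesssim\Gamma_*^{-1}|d_n|^2+\sum_{i<n}|d_i|^2$. So
\[
|c_n|\lesssim R^{\alpha'-1}\quad(\alpha'<1),\qquad\qquad |c_n|\lesssim1/\log2R\quad(\alpha'=1).
\]
For $i<n$ the leading term $|y|^{-2\alpha}$ of $e^{2h}$ drops out of $\Gamma_{in}$ after the angular integration. Hence \eqref{h} gives
\[
|\Gamma_{in}|\lesssim1+\int_1^{2R}s^{-2\alpha'-\eps}\,ds\lesssim1+R^{1-2\alpha'} .
\]
The block $(\Gamma_{ij})_{i,j<n}$ has a uniformly bounded inverse. So the first $n$ equations yield, for $i<n$,
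\[
|c_i|\lesssim R^{-\alpha'}+R^{\alpha'-1}\quad(\alpha'<1),\qquad\qquad |c_i|\lesssim1/\log2R\quad(\alpha'=1).
\]
Since $|\phi_j(z)|\lesssim\jp z^{-\alpha'}$ for all $j\le n$, the claim follows from \eqref{expand}.

\smallskip
\emph{Step 3: the lower component.} By \eqref{cut} and Step 2 we have $|Q(\theta_Ru_1^\dn)|\lesssim N^2w_N$. We apply \eqref{cauchy1} again. If $\beta<1$, the integral of $(R/|y|)^\beta$ against \eqref{kern} over $U(0,2R)$ is $O(R)$, because $\beta+\nu<2$. If $\beta=1$, then $\nu=0$, and we use $\int_{|y|\le2R}\jp y^{-1}|z-y|^{-1}dy\lesssim\log2R$. In both cases $|u_1^\dn|\lesssim N$.
\end{proof}

\subsection{Lower bounds}
The next lemma is needed only for the optimality statements.

\begin{lem}\label{lem-lower}
Let $\alpha>0$. There is a bounded, compactly supported spinor $f=(f^\up,0)$ such that for all small $N$,
\[
e_f(N):=\|\id_{(0,N]}(|D|)f\|^2\gtrsim\Phi(N^{-2}).
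\]
\end{lem}

\begin{proof}
We first find $f$ and spinors $u_R=(u_R^\up,0)\in H^1$ such that for large $R$,
\begin{equation}\label{test}
|\jp{\pc f,u_R}|\gtrsim\Phi(R^2)^{1/2}\|u_R\|,\qquad\|Du_R\|\lesssim R^{-1}\|u_R\| .
\end{equation}
We can prescribe the numbers $\jp{\phi_j,f^\up}$, $0\le j\le n$, with $f$ supported in the unit disc.

If $\beta=\alpha'$, choose $\po f=0$ and $\jp{\phi_n,f^\up}=1$, and let $u_R^\up=\theta_R\phi_n$. Then $\jp{\pc f,u_R}=1$, $\|u_R\|^2\asymp1/\Phi(R^2)$ and $\|Du_R\|\lesssim R^{-\alpha'}$. Otherwise $n\ge1$ and $\beta=1-\alpha'$. Choose $\po f=(\phi_{n-1},0)$ and $u_R^\up=(1-\theta_R)\phi_{n-1}$. Then $|\jp{\pc f,u_R}|\asymp R^{-2\alpha'}$, $\|u_R\|\asymp R^{-\alpha'}$ and $\|Du_R\|\lesssim R^{-1-\alpha'}$. This proves \eqref{test}.

By Proposition \ref{prop-bern} and duality, $\|\id_{(N,2N]}(|D|)f\|\lesssim N\bar w_N\|f\|_{L^1}$. As $\beta>0$, a dyadic summation gives $\|\id_{(N,\infty)}(|D|)D^{-1}f\|\lesssim\bar w_N$ for $N\le1$. Let $K\ge2$ and $R\ge K^2$. Splitting the spectrum of $|D|$ at $K/R$ we get
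\[
|\jp{\pc f,u_R}|\le e_f(K/R)^{1/2}\|u_R\|+C\bar w_{K/R}\|Du_R\|\le\big(e_f(K/R)^{1/2}+CK^{-\beta}\Phi(R^2)^{1/2}\big)\|u_R\| .
\]
Fix $K$ large and compare with \eqref{test}.
\end{proof}

\section{\bf Resolvent of the reference operator}\label{sec-ref}

In this section $B$ is any real field with $|B|\le M\bb_L$. Constants may depend on $M$ and $\eps$, but not on $L$ or otherwise on $B$. We write
\[
\lambda=\xi+i\eta,\qquad T=1/\eta,\qquad \Omega=\{\lambda:\ \tfrac12\le\xi\le2,\ 0<\eta\le1\}.
\]
For three points $x,y,z$ we always use the notation
\[
r=|x-y|,\qquad r_1=|z-y|,\qquad r_2=|x-z|,\qquad \ell=r_1+r_2,\qquad \delta=\ell-r .
\]
Thus $\delta$ is the length of the detour through $z$, and $0\le\delta\le2\min\{r_1,r_2\}$. Let $\Theta(s)=\min\{s,1/s\}^\gamma$. For a finite measure $\mu$ on $\R^2$ and $T\ge1$ define
\begin{equation}\label{kappa}
\kappa[\mu](T;x,y)=\Theta\Big(\frac1T\Big)+\Theta\Big(\frac{\jp r}T\Big)+\int\Big[\Theta\Big(\frac{\jp\delta}T\Big)+\Theta\Big(\frac{\jp{r_1}}T\Big)+\Theta\Big(\frac{\jp{r_2}}T\Big)\Big]d\mu(z).
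\end{equation}
This quantity is at least $T^{-\gamma}$, and its sum over dyadic $T$ is at most $C(1+\mu(\R^2))$. It changes by a bounded factor if $T$ changes by a bounded factor, or if $x$ and $y$ move a bounded distance.

\begin{prop}\label{prop-ref}
There is $\Lambda=\Lambda(M,\eps)\ge2$ with the following property. Let $L\ge\Lambda$, $R_0>0$ and $x,y\in\R^2$. Write $\id_{U(x,R_0)}G(\lambda)\id_{U(y,R_0)}=e^{i\lambda r}a(\lambda)$. Then on $\Omega$, with constants depending also on $R_0$,
\begin{equation}\label{ref}
\|a\|\lesssim\jp r^{-\frac12},\qquad\|a'\|\lesssim\jp r^{-\frac12}\min\{\jp r,T\},\qquad\|a''+2ira'\|\lesssim\sqrt{T(r+T)}\ \kappa[\bb_Ldz](T;x,y).
\end{equation}
\end{prop}

We prove pointwise versions of these bounds. Put $g(r)=r^{-1}+r^{-1/2}$.

\subsection{Away from the spectrum}

\begin{lem}\label{lem-sector}
If $L$ is large, $|\xi|\le4$ and $\frac12\le\eta\le2$, then $|G(\lambda;x,y)|\lesssim e^{-\eta r}g(r)$.
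\end{lem}

\begin{proof}
Fix a unit vector $e$ and use coordinates $(t,s)$ along $e$ and $e^\perp$. We work in the gauge $A=Ve$, where $V(t,s)=-\int_0^sB(t,s')\,ds'$. Then
\[
|V(t,s)|\le v(t):=CL^{-1}\jp{t/L}^{-1-\eps},\qquad\|v\|_{L^1}\lesssim1,\qquad\|v\|_{L^\infty}\lesssim L^{-1}.
\]
For large $L$ the series $G=\sum_{k\ge0}G_0(V\sigma\cdot e\,G_0)^k$ converges in norm. Here $G_0$ is the free resolvent, with convolution kernel $(-i\sigma\cdot\nabla+\lambda)\frac i4H_0^{(1)}(\lambda|x|)$. The standard bounds on Hankel functions give
\[
e^{\eta\,x\cdot e}|G_0(x)|\le K(x):=Ce^{-(|x|-x\cdot e)/2}g(|x|).
\]
The function $K_1(t)=\int K(t,s)\,ds$ is $O(1)$ for $t\ge1$, is $O(1+|\log|t||)$ for $|t|\le1$, and decays exponentially as $t\to-\infty$. So $K_1\le C_0\id_{t>0}+K_0$ with $K_0\in L^1(\R)$. Put
\[
\mathcal Tf(t')=\int K_1(t-t')v(t)f(t)\,dt,\qquad E(t)=\exp\Big(4C_0\int_t^\infty v\Big).
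\]
Then $1\le E\le C$, and $\mathcal TE\le\frac14E+CL^{-1}\le\frac12E$ for large $L$. Hence $\mathcal T^j1\lesssim2^{-j}$.

The kernel of the $k$-th term of the series, multiplied by $e^{\eta(x-y)\cdot e}$, is bounded by
\[
\int K(x-z_k)\,v(z_k\cdot e)\,K(z_k-z_{k-1})\cdots v(z_1\cdot e)\,K(z_1-y)\,dz_1\cdots dz_k .
\]
One of the $k+1$ steps has length at least $r/(k+1)$. For this step we use $K\lesssim(k+1)g(r)$. What remains is the product of a chain of $j$ steps starting at $y$ and a chain of $k-j$ steps starting at $x$. Integrate out the variables $s$. The first chain becomes $\mathcal T^j1(y\cdot e)$, and the second one becomes $\mathcal T^{k-j}1(-x\cdot e)$, since $v$ is even. So the integral is $O((k+1)^22^{-k}g(r))$.

Summing over $k$ gives $|G(x,y)|\lesssim e^{-\eta(x-y)\cdot e}g(r)$ almost everywhere. The left side is gauge invariant, so we may let $e$ run through a countable dense set.
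\end{proof}

With $G_*=G(i)$ we have
\[
G(\lambda)=\sum_{k=0}^3(\lambda-i)^kG_*^{k+1}+(\lambda-i)^4G_*^2\,G(\lambda)\,G_*^2 .
\]
By Lemma \ref{lem-sector}, $G_*^2$ is bounded from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. Therefore $\min\{r,1\}G(\lambda;x,y)$ is holomorphic in the upper half-plane with values in $L^\infty(\R^4)$. Statements about kernels below hold for almost all $(x,y)$.

\subsection{Approaching the spectrum}
In this subsection we assume in addition that $B$ has compact support. Let
\[
a=a(\lambda;x,y)=e^{-i\lambda r}G(\lambda;x,y),\qquad F=a''+2ira'=e^{-i\lambda r}(G''+r^2G),
\]
and abbreviate $a_1=a(\lambda;z,y)$, $a_2=a(\lambda;x,z)$. With $\sigma\wedge X=\sigma_1X_2-\sigma_2X_1$, the kernel form of \eqref{id} is
\begin{align*}
\lambda F-\tfrac i2\{\sigma\cdot(x-y),a\}=\int B(z)\,e^{i\lambda\delta}\Big[&\,i\,a_2\ \sigma\wedge\big(r_2(z-y)+r_1(z-x)\big)\ a_1\\
&+a_2'\ \sigma\wedge(z-y)\ a_1+a_2\ \sigma\wedge(z-x)\ a_1'\Big]dz .
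\end{align*}
The decisive point is that the vector in the first term is small for forward scattering. By the law of cosines,
\[
|r_2(z-y)+r_1(z-x)|^2=r_1r_2(\ell^2-r^2)\le2r_1r_2\ell\delta .
\]
Hence for $\frac14\le\xi\le3$ and $0<\eta\le1$,
\begin{equation}\label{F}
|F|\lesssim r|a|+\int|B(z)|\,e^{-\eta\delta}\Big(\sqrt{r_1r_2\ell\delta}\,|a_1||a_2|+r_1|a_1||a_2'|+r_2|a_1'||a_2|\Big)dz .
\end{equation}
We shall use three elementary bounds:
\begin{equation}\label{elem}
\sqrt{r_1r_2\ell\delta}\,g(r_1)g(r_2)\lesssim\jp\ell^{\frac12}\jp\delta^{\frac12},\qquad r\,g(r)\lesssim\jp r^{\frac12},\qquad\int\bb_L(z)\,g(r_j)\,dz\lesssim L^{-\frac12}.
\end{equation}
The first follows from $\delta\le2\min r_j$ and $\ell\le2\max r_j$. For the last, split the integral at $r_j=L$.

\begin{lem}\label{lem-boot}
If $L$ is large, $\frac14\le\xi\le3$ and $0<\eta\le1$, then $|a|\lesssim g(r)$ and $|a'|\lesssim\jp rg(r)$.
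\end{lem}

\begin{proof}
Fix $\xi$ and regard $a$, $a'$ and $F$ as functions of $\eta$. By Lemma \ref{lem-sector} and Cauchy's estimate, $|a(1)|+|a'(1)|\lesssim g(r)$. Since $(e^{2i\lambda r}a')'=e^{2i\lambda r}F$,
\begin{equation}\label{ode}
|a'(\eta)|\le|a'(1)|+\int_\eta^1e^{-2r(s-\eta)}|F(s)|\,ds .
\end{equation}
Let $J(\eta;x,y)=|a(1)|+\int_\eta^1|a'(s)|\,ds$. This quantity dominates $|a(s)|$ for $\eta\le s\le1$. Integrating \eqref{ode} gives
\[
J(\eta)\lesssim g(r)+\int_\eta^1\min\{1/r,s\}\,|F(s)|\,ds .
\]
We insert \eqref{F}. The term $r|a|$ contributes at most $C\int_\eta^1J(s)\,ds$ and is removed by Gronwall's lemma. For the other terms we use
\[
\min\{1/r,s\}\,e^{-s\delta/2}\lesssim\jp\ell^{-1},\qquad\int_0^1e^{-s\delta/2}\,ds\lesssim\jp\delta^{-1}.
\]
The result is
\[
J(\eta;x,y)\lesssim g(r)+\int|B(z)|\,\jp\ell^{-1}\Big(\frac{\sqrt{r_1r_2\ell\delta}}{\jp\delta}+r_1+r_2\Big)J(\eta;x,z)\,J(\eta;z,y)\,dz .
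\]
Put $\M(x,y)=J(\eta;x,y)/g(r)$. By \eqref{elem} and $\jp\ell^{-1/2}\le g(r)$,
\begin{equation}\label{quad}
\M(x,y)\lesssim1+\int|B(z)|\,\big(\jp\delta^{-\frac12}+g(r_1)+g(r_2)\big)\,\M(x,z)\,\M(z,y)\,dz .
\end{equation}

The integral of $\bb_L\jp\delta^{-1/2}$ need not be small. It is small, however, if $x$ or $y$ lies in the \emph{core} $\{|z|\le L^{5/4}\}$. Indeed, let $y$ be in the core, and let $d$ be the distance from $z$ to the line through $x$ and $y$. With $e=(x-y)/r$ we have
\[
\delta\ge r_1-(z-y)\cdot e\ge d^2/(2r_1).
\]
The complement of the core has $\bb_L$-mass $O(L^{-\eps/4})$, and the strip $d\le L^{3/4}$ has mass $O(L^{-1/4})$. On the remaining set $\delta\ge L^{1/4}/4$. Hence $\int\bb_L\jp\delta^{-1/2}dz\lesssim L^{-\gamma}$.

Now restrict $x$ and $y$ to a disc containing the support of $B$. Let $\M_*(\eta)$ be the essential supremum of $\M$ over all such pairs, and $\M_c(\eta)$ the one over the pairs with at least one point in the core. In \eqref{quad} for a general pair, separate the points $z$ inside and outside the core. We obtain
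\[
\M_c\le C_1\big(1+L^{-\gamma}\M_*^2\big),\qquad\M_*\le C_1\big(1+\M_c^2+L^{-\gamma}\M_*^2\big),
\]
where $C_1$ depends only on $M$ and $\eps$. We may assume $\M_*(1)\le C_1$. If $L^{-\gamma}\M_*^2\le1$, these inequalities give $\M_*\le C_2:=C_1(2+4C_1^2)$. The function $\M_*$ is finite and continuous on $(0,1]$, by the remark after Lemma \ref{lem-sector}. So if $L^\gamma\ge4C_2^2$, then $\M_*\le C_2$ on all of $(0,1]$. As the disc was arbitrary, $J\lesssim g(r)$, and in particular $|a|\lesssim g(r)$.

To bound $a'$ we insert \eqref{F} and $J\lesssim g$ into \eqref{ode}. The term $r|a|$ contributes $O(g(r))$. Since $\int_\eta^1e^{-2r(s-\eta)-s\delta}ds\lesssim\jp\ell^{-1}$, the first term under the integral contributes $O(1)$. The second one contributes at most
\[
C\int\bb_L\,\jp{r_1}^{\frac12}g(r_2)\,dz\lesssim\jp r^{\frac12}\int\bb_L\,\jp{r_2}^{\frac12}g(r_2)\,dz\lesssim\jp r^{\frac12},
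\]
and the third one is symmetric to it. Thus $|a'|\lesssim g(r)+\jp r^{1/2}\lesssim\jp rg(r)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop-ref}]
Suppose first that $B$ has compact support, and let $\lambda\in\Omega$. Lemmas \ref{lem-sector} and \ref{lem-boot}, together with Cauchy's estimate on a circle of radius $\eta/4$, give
\[
|a|\lesssim g(r),\qquad|a'|\lesssim g(r)\min\{\jp r,T\}.
\]
We insert this into \eqref{F} and use \eqref{elem}. We have
\begin{equation}\label{exp}
e^{-\delta/2T}\jp\ell^{\frac12}\lesssim(r+T)^{\frac12},\qquad e^{-\delta/2T}\jp\delta^{\frac12}\lesssim T^{\frac12}\Theta\Big(\frac{\jp\delta}T\Big),\qquad\frac{\min\{\jp{r_j},T\}}{\jp{r_j}^{1/2}}\le T^{\frac12}\Theta\Big(\frac{\jp{r_j}}T\Big).
\end{equation}
The term $r|a|$ and the regions $r_j\le1$ contribute $O((r+T)^{1/2})$. Hence $|F|\lesssim\sqrt{T(r+T)}\,\kappa[\bb_Ldz]$.

Now let $x'\in U(x,R_0)$ and $y'\in U(y,R_0)$. Then $r'=|x'-y'|=r+O(1)$. Replacing $r'$ by $r$ in the phase changes $a'$ by $O(g(r'))$ and $F$ by $O(\jp rg(r'))$, up to a bounded factor. The operator with kernel $g(r')$ between the two discs has norm $O(\jp r^{-1/2})$. This proves \eqref{ref}.

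For general $B$, apply this to $B\id_{U(0,k)}$. The corresponding vector potentials converge uniformly as $k\to\infty$, so the resolvents and their derivatives converge in norm.
\end{proof}

\section{\bf Resolvent of the Dirac operator at all energies}

We return to the fixed field of Assumption \ref{ass}. For $N>0$ let $D^{N}$ be the Dirac operator with potential $A_N(x)=N^{-1}A(x/N)$ and field $B_N(x)=N^{-2}B(x/N)$. A dilation transforms $D$ into $ND^N$. We have $|B_N|\lesssim\bb_N$, so Proposition \ref{prop-ref} applies to $D^N$ for large $N$.

For $N<\Lambda$ let $\widetilde B$ be equal to $B_N$ for $|x|>\Lambda$, constant for $|x|\le\Lambda$, and of flux $\alpha$. Since $|B_N|\lesssim N^\eps|x|^{-2-\eps}$, we have $|\widetilde B|\le M\bb_\Lambda$ with $M$ independent of $N$ and $\Lambda$. We increase $M$ so that $|B|\le M\bb_1$, and fix $\Lambda=\Lambda(M,\eps)$ from Proposition \ref{prop-ref}. Because the two fluxes agree, $\widetilde B$ has a bounded vector potential which equals $A_N$ for $|x|\ge2\Lambda$. In this section $G$ is the resolvent of $D^N$, and $\tG$ is that of the Dirac operator with field $\widetilde B$ in this gauge.

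Let $\mu_0$ be the unit mass at the origin, and put
\[
\mu_N=\bb_N\,dz\quad\text{if }N\ge\Lambda,\qquad\qquad\mu_N=\mu_0\quad\text{if }N<\Lambda .
\]
Moving the intermediate point from $0$ to $z$ changes the integrand in \eqref{kappa} by a factor $O(\jp z^\gamma)$. As $\gamma<\eps$, it follows that $\kappa[\bb_\Lambda dz]\lesssim\kappa[\mu_0]$. Thus $\tG$ satisfies \eqref{ref} with $\kappa[\mu_0]$.

Choose a real $\chi\in C_0^\infty(U(0,3\Lambda))$ equal to one on $U(0,2\Lambda)$. Put $\zeta=1-\chi$ and $S=-i\sigma\cdot\nabla\zeta$. The two Dirac operators coincide on the support of $\zeta$, and therefore
\begin{equation}\label{glue}
\zeta G=\tG(\zeta+SG),\qquad G\zeta=(\zeta-GS)\tG .
\end{equation}
Let $\mathbb D=U(0,4\Lambda)$, $K(\lambda)=\id_{\mathbb D}G\id_{\mathbb D}$ and $\widetilde K(\lambda)=\id_{\mathbb D}\tG\id_{\mathbb D}$.

\subsection{The central region}

\begin{lem}\label{lem-K}
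Uniformly in $N<\Lambda$ and $\lambda\in\Omega$ we have $\|K\|+\|K'\|\lesssim1$ and $\|K''\|\lesssim T^{1-\gamma}$.
\end{lem}

\begin{proof}
Suppose that $K$ is not uniformly bounded. Then there are $N_j$, $\lambda_j$ and $f_j$ supported in $\mathbb D$ such that $\|f_j\|\to0$, while $u_j=(D^{N_j}-\lambda_j)^{-1}f_j$ satisfies $\|u_j\|_{L^2(\mathbb D)}=1$. We have $\eta_j\|u_j\|^2={\rm Im}\jp{f_j,u_j}\to0$. Passing to a subsequence, $\lambda_j\to\xi\in[\frac12,2]$ and $N_j\to N\in[0,\Lambda]$.

By \eqref{glue}, $\zeta u_j=\tG_j(\lambda_j)g_j$, where $g_j=\zeta f_j+Su_j$ is supported in $\mathbb D$ and bounded in $L^2$. Moreover ${\rm Im}\jp{g_j,\tG_j(\lambda_j)g_j}=\eta_j\|\zeta u_j\|^2\to0$. By \eqref{ref}, $\tG_j$ is Lipschitz in $\lambda\in\Omega$ between any two discs, uniformly in $j$. For $0<s\le\frac12$ this gives
\[
s\,\|\tG_j(\lambda_j+is)g_j\|^2\le{\rm Im}\jp{g_j,\tG_j(\lambda_j+is)g_j}\le o(1)+Cs .
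\]
Consequently $\limsup_j\|\zeta u_j\|_{L^2(U(0,R))}\le C^{1/2}+C_R\,s$ for every $R$. Let $s\to0$. We see that a subsequence of $u_j$ converges weakly in $L^2_{\rm loc}$ to some $u\in L^2(\R^2)$.

If $N>0$, then $A_{N_j}\to A_N$ locally uniformly. By ellipticity $u_j\to u$ strongly in $L^2_{\rm loc}$. So $u\ne0$ and $D^Nu=\xi u$. This is impossible, since $D$ has no non-zero eigenvalues.

Let $N=0$. By \eqref{h}, $A_{N_j}\to\alpha(-x_2,x_1)/|x|^2$ locally uniformly away from the origin, and $u_j\to u$ in $L^2_{\rm loc}(\R^2\setminus\{0\})$. The angular Fourier coefficients of each component of $u$ solve Bessel's equation at energy $\xi^2$. They are square integrable at infinity, so $u=0$. Hence for every small fixed $R$ the spinors $v_j=\theta_Ru_j$ satisfy $\|v_j\|\to1$ and $\|(D^{N_j}-\xi)v_j\|\to0$. Since ${\rm Re}\jp{\sigma_3v_j,D^{N_j}v_j}=0$, we get $\jp{\sigma_3v_j,v_j}\to0$, that is, $\|v_j^\dn\|^2\to\frac12$. But Corollary \ref{cor-poinc}, which is invariant under dilations, gives $\|v_j^\dn\|\le CR\,(\xi+o(1))$. For small $R$ this is a contradiction. So $K$ is bounded.

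Put $E_1=\id_{\mathbb D}\zeta-KS$ and $E_2=\id_{\mathbb D}\zeta+SK$. By \eqref{glue}, $\id_{\mathbb D}G=K\chi+E_1\tG$ and $G\id_{\mathbb D}=\chi K+\tG E_2$. Multiplying these identities,
\[
K'=K\chi^2K+K\chi\widetilde KE_2+E_1\widetilde K\chi K+E_1\widetilde K'E_2 .
\]
By \eqref{ref} with $x=y=0$ we have $\|\widetilde K\|+\|\widetilde K'\|\lesssim1$ and $\|\widetilde K''\|\lesssim T^{1-\gamma}$. This bounds $K'$, and one more differentiation bounds $K''$.
\end{proof}

\subsection{The uniform resolvent bounds}

\begin{thm}\label{thm-res}
Let $f(\lambda)=\id_{U(x,5)}(D^N-\lambda)^{-1}\id_{U(y,5)}$. Uniformly in $N>0$, $x,y\in\R^2$ and $\lambda\in\Omega$,
\begin{equation}\label{res}
e^{\eta r}\|f\|\lesssim\jp r^{-\frac12},\qquad e^{\eta r}\|f'\|\lesssim\jp r^{\frac12},\qquad e^{\eta r}\|f''+r^2f\|\lesssim\sqrt{T(r+T)}\ \kappa[\mu_N](T;x,y).
\end{equation}
\end{thm}

\begin{proof}
The bounds \eqref{ref} imply \eqref{res}, which settles the case $N\ge\Lambda$. Let $N<\Lambda$. Combining the two identities \eqref{glue},
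\[
G=\tG\zeta+\chi\zeta\tG+\tG S\zeta\tG+(\chi+\tG S)\,K\,(\chi-S\tG).
\]
The first two terms are covered by Proposition \ref{prop-ref}. For the other two we take $z=0$ as the intermediate point, so that $r_1=|y|$ and $r_2=|x|$. After localization each of them has the form
\[
f=e^{i\lambda\ell}a,\qquad a=a_2\,K\,a_1 .
\]
Here $K$ is either the operator of Lemma \ref{lem-K} or a constant, and $a_j$ satisfies \eqref{ref} with $r_j$ in place of $r$ and with $\kappa=\kappa[\mu_0](T;x,y)$. For the summands $\chi$ this is clear, as they vanish unless $r_j\lesssim1$.

The first two bounds in \eqref{res} follow from $\ell\ge r$ and from
\[
\jp{r_1}^{-\frac12}\jp{r_2}^{-\frac12}\lesssim\jp\ell^{-\frac12},\qquad\jp\ell\jp{r_1}^{-\frac12}\jp{r_2}^{-\frac12}\lesssim\jp r^{\frac12}.
\]
For the third one we compute
\begin{align*}
e^{-i\lambda\ell}(f''+r^2f)={}&(a_2''+2ir_2a_2')Ka_1+a_2K(a_1''+2ir_1a_1')\\
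&+2ir_1a_2'Ka_1+2ir_2a_2Ka_1'+2a_2'Ka_1'\\
&+2a_2'K'a_1+2a_2K'a_1'+2i\ell\,a_2K'a_1+a_2K''a_1\\
&-(\ell^2-r^2)\,a .
\end{align*}
The first line is $O(\sqrt{T(\ell+T)}\,\kappa)$ by \eqref{ref}. So is the second, by \eqref{ref} and the last inequality in \eqref{exp}. By Lemma \ref{lem-K} the third line is $O(\jp\ell^{1/2}+T^{1-\gamma})$, which obeys the same bound. The last line is $O(\ell\delta\jp{r_1}^{-1/2}\jp{r_2}^{-1/2})=O(\sqrt{\ell\delta})$. Finally we multiply by $|e^{i\lambda\ell}|=e^{-\eta r}e^{-\delta/T}$ and use the first two inequalities in \eqref{exp}.
\end{proof}

\section{\bf Time decay of the wave-functions}

Fix a real $\varphi\in C_0^\infty(\R)$ supported in $[\frac12,2]$ with $\sum_N\varphi(\lambda/N)=1$ for $\lambda>0$. Sums over $N$ always run over powers of two. Thus $\pc=\sum_N\varphi(|D|/N)$ strongly. Put
\[
\kappa_N(T;x,y)=\kappa[\mu_N](T;Nx,Ny).
\]
Then $\kappa_N\lesssim1$, and we have two further properties:
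\begin{gather}
\sum_{N\ge t^{-1/2}}\kappa_N(N^2t;x,y)\lesssim1,\label{sumN}\\
\kappa_N(T;x,y)\lesssim T^{-\gamma}\qquad\text{if }N\le1\text{ and }|x|,|y|\le1/N.\label{core}
\end{gather}
The second is immediate from \eqref{kappa}. To see the first, consider separately the ranges $N\ge\Lambda$ and $N<\Lambda$. In each of them $\kappa_N(T;x,y)=\int\Theta(\jp{Ns}/T)\,d\mu^{x,y}(s)$, with a measure $\mu^{x,y}$ on $[0,\infty)$ which is independent of $N$ and has bounded mass. It remains to note that $\Theta(\jp{Ns}/N^2t)\lesssim(N^2t)^{-\gamma}+\Theta(s/Nt)$, where $\Theta(0)=0$.

\subsection{The localized evolution}

\begin{thm}\label{thm-loc}
Let $N>0$, and let $u$ and $v$ be unit vectors supported in $U(y,5/N)$ and $U(x,5/N)$. Put $s(\tau)=\jp{v,e^{-i\tau D/N}\varphi(D/N)u}$. Then for all $T\ge1$,
\begin{equation}\label{loc}
\int_\R\jp\tau^{\frac12}|s(\tau)|\,d\tau\lesssim1,\qquad\int_{T\le|\tau|\le2T}\jp\tau^{\frac12}|s(\tau)|\,d\tau\lesssim\kappa_N(T;x,y).
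\end{equation}
\end{thm}

\begin{proof}
After a dilation we may replace $D/N$ by $D^N$ and use Theorem \ref{thm-res}, with $r=N|x-y|$. Let $f(\lambda)=\jp{v,G(\lambda)u}$. By \eqref{res}, $f$ extends continuously to $\eta=0$. Define
\[
I(\tau,\eta)=\int e^{-i\tau\lambda}\,\big(\varphi(\xi)+i\eta\varphi'(\xi)\big)\,f(\lambda)\,d\xi,\qquad I(\tau)=I(\tau,0).
\]
By Stone's formula, $2\pi i\,s(\tau)=I(\tau)-\overline{I^\sharp(-\tau)}$, where $I^\sharp$ is defined with $u$ and $v$ interchanged. So it suffices to prove \eqref{loc} for $I$. Since $f$ is holomorphic,
\begin{equation}\label{dI}
\partial_\eta I(\tau,\eta)=\eta\int e^{-i\tau\lambda}\varphi''(\xi)f(\lambda)\,d\xi .
\end{equation}
For $\tau\le r+1$ we integrate \eqref{dI} from $0$ to $1$. The first bound in \eqref{res} gives
\begin{equation}\label{before}
|I(\tau)|\lesssim\jp r^{-\frac12}\jp{r-\tau}^{-2}\qquad(\tau\le r+1).
\end{equation}
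Now let $\mathcal I=[r+T,r+2T]$ and $\eta\le1/T$, so that $|e^{-i\tau\lambda}|\lesssim e^{\eta r}$ on $\mathcal I$. By \eqref{dI} and Plancherel's theorem,
\[
\|I(\cdot)-I(\cdot,1/T)\|_{L^2(\mathcal I)}\lesssim T^{-2}\jp r^{-\frac12}.
\]
Multiplication of $I(\tau,\eta)$ by $r^2-\tau^2$ amounts to applying $\partial_\xi^2+r^2$ to $(\varphi+i\eta\varphi')f$. Hence Plancherel's theorem and \eqref{res} also give
\[
T(r+T)\,\|I(\cdot,1/T)\|_{L^2(\mathcal I)}\lesssim\sqrt{T(r+T)}\,\kappa_N(T;x,y)+\jp r^{\frac12}.
\]
By the Cauchy--Schwarz inequality and $\kappa_N\ge T^{-\gamma}$ we conclude that
\begin{equation}\label{after}
\int_{r+T}^{r+2T}\jp\tau^{\frac12}|I(\tau)|\,d\tau\lesssim\kappa_N(T;x,y).
\end{equation}
The first bound in \eqref{loc} follows from \eqref{before} and the sum of \eqref{after} over dyadic $T$.

For the second bound we may assume $T\ge2$. Negative $\tau$ contribute $O(T^{-1/2})$ by \eqref{before}. For positive $\tau$, use \eqref{after} if $r\le T/2$ and \eqref{before} if $r\ge4T$. In the remaining case $\kappa_N\ge\Theta(\jp r/T)\gtrsim1$, and the first bound applies.
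\end{proof}

\begin{prop}\label{prop-kernel}
Let $\omega$ and $\psi$ be smooth on $[\frac14,4]$, with $\omega$ real and $\|\psi\|_{C^2}\lesssim1$. Let $\mathcal S=(e^{-i\omega}\psi\varphi)(\pm D/N)$. Then
\begin{equation}\label{kernel}
\|\id_{U(x,5/N)}\,\mathcal S\,\id_{U(y,5/N)}\|\lesssim\mathcal E,\qquad|\mathcal S(x,y)|\lesssim N^2w_N(x)w_N(y)\,\mathcal E
\end{equation}
with $\mathcal E=1$. If moreover $|\omega'|\asymp T\ge1$, $|\omega''|+|\omega'''|\lesssim T$ and $|\omega''|\gtrsim T_1\ge0$, then \eqref{kernel} holds with
\[
\mathcal E=T^{-\frac12}\jp{T_1}^{-\frac12}\kappa_N(T;x,y).
\]
For the lower right entry of $\mathcal S(x,y)$ the weights $w_N$ may be omitted.
\end{prop}

\begin{proof}
Conjugating with $\sigma_3$, we may take the sign $+$. The first bound is trivial for $\mathcal E=1$. In the other case choose $\tilde\varphi\in C_0^\infty(\frac14,4)$ equal to one on $[\frac12,2]$. For $u,v$ as in Theorem \ref{thm-loc},
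\[
\jp{v,\mathcal Su}=\int k(\tau)s(\tau)\,d\tau,\qquad k(\tau)=\frac1{2\pi}\int e^{i(\tau\lambda-\omega(\lambda))}\psi(\lambda)\tilde\varphi(\lambda)\,d\lambda .
\]
Van der Corput's lemma gives $|k|\lesssim\jp{T_1}^{-1/2}$. Unless $|\tau|\asymp T$, two integrations by parts give $|k|\lesssim T^{-2}$. Since $T_1\lesssim T$ and $\kappa_N\ge T^{-\gamma}$, the first bound in \eqref{kernel} follows from \eqref{loc}.

The same bound holds for $(D/N)^j\mathcal S$ with $-2\le j\le10$, because these operators have the same form as $\mathcal S$. Apply Proposition \ref{prop-bern} at $x$ to the functions $(D/N)^i\mathcal Su$ with $-1\le i\le5$. This bounds the $L^2(U(y,5/N))$ norms of the rows of the kernels $((D/N)^i\mathcal S)(x,\cdot)$ by $CNw_N(x)\mathcal E$. Then apply Proposition \ref{prop-bern} at $y$ to the columns of $\mathcal S(x,\cdot)^*$. This gives the second bound. No weight appears for a lower component.
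\end{proof}

\subsection{The Pauli operator}

\begin{thm}\label{thm-pauli}
Let $B$ satisfy Assumption \ref{ass} and let $\alpha\ge0$. Then \eqref{main-pauli} holds for all $t>0$. Consequently \eqref{main-pauli2} holds, and $\|e^{-itP_+}\|_{L^1\to L^\infty}\lesssim t^{-1}$.
\end{thm}

\begin{proof}
The definitions of $w_N$ and $W_t$ give
\begin{equation}\label{wW}
\sum_{N\le t^{-1/2}}N^2w_N(x)^2\lesssim t^{-1}W_t(x)^2,\qquad\qquad w_N(x)\lesssim W_t(x)\quad\text{if }N\ge t^{-1/2}.
\end{equation}
For $\beta=1$ the first inequality uses $\sum_{j\ge J}j^{-2}\lesssim1/J$. We decompose $e^{-itP}\pc=\sum_Ne^{-itP}\varphi(|D|/N)$ and apply Proposition \ref{prop-kernel} with $\omega(\lambda)=N^2t\lambda^2$. For $N\le t^{-1/2}$ we take $\mathcal E=1$. For larger $N$ we take $T=T_1=N^2t$. Thus
\[
|e^{-itP}\pc(x,y)|\lesssim\sum_{N\le t^{-1/2}}N^2w_N(x)w_N(y)+\frac1t\sum_{N>t^{-1/2}}w_N(x)w_N(y)\,\kappa_N(N^2t;x,y).
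\]
By \eqref{wW} and \eqref{sumN} this is $O(t^{-1}W_t(x)W_t(y))$. The lower right entry is $e^{-itP_+}$, and for it the same computation holds without weights. Finally, $\sup_xW_t(x)^2$ is $O(1)$ for $t\le1$ and $O(t\,\Phi(t))$ for $t\ge1$.
\end{proof}

\subsection{The Dirac operator}

\begin{thm}\label{thm-dirac}
Let $B$ satisfy Assumption \ref{ass}. Then \eqref{main-massive} and \eqref{main-massless} hold for all $t\ge1$.
\end{thm}

\begin{proof}
Let $m>0$ and $E=(D^2+m^2)^{1/2}$. Since $D_m^2=E^2$,
\begin{equation}\label{massive}
e^{-itD_m}=\tfrac12\sum_\pm e^{\mp itE}\big(1\pm(D+m\sigma_3)E^{-1}\big).
\end{equation}
After multiplication by $\jp N^s\jp D^{-s}\varphi(|D|/N)$, each term is covered by Proposition \ref{prop-kernel}, up to a factor $\sigma_3$. The phase is $\omega(\lambda)=\pm t(N^2\lambda^2+m^2)^{1/2}$. For $N\le1$ we have $|\omega'|\asymp|\omega''|\asymp N^2t$, and the sum over these $N$ is $O(\Phi(t))$ as in Theorem \ref{thm-pauli}. For $N>1$ we take $T=Nt$ and $T_1=t/N$. These terms contribute $O(\sum_{N>1}N^{2-s}t^{-1})=O(t^{-1})$. This proves \eqref{main-massive}.

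For $m=0$ the phase is $\pm Nt\lambda$, and we take $T=Nt$, $T_1=0$. The frequencies $N>1$ contribute $O(\sum_{N>1}N^{3/2-s}t^{-1/2})=O(t^{-1/2})$. The frequencies $N\le1/t$ contribute $O(\Phi(t^2))$ by \eqref{wW}. It remains to estimate
\[
\sum_{1/t<N\le1}N^2w_N(x)w_N(y)\,(Nt)^{-\frac12}\,\kappa_N(Nt;x,y).
\]
If $|x|$ or $|y|$ exceeds $1/N$, one weight is bounded and the other one is $O(1/N)$. Such terms add up to $O(t^{-1/2})$. In the other terms \eqref{core} supplies the summable factor $(Nt)^{-\gamma}$, and
\[
N^2\bar w_N^2\,(Nt)^{-\frac12}\lesssim t^{-\frac12}+\Phi(t^2)\qquad(1/t<N\le1).
\]
Indeed, for $\beta<1$ the left side is comparable to a power of $N$, so it suffices to check the two endpoints. For $\beta=1$ use $\log(2+t)\lesssim\log(2+1/N)\log(2+Nt)$. This proves \eqref{main-massless}.
\end{proof}

\subsection{Optimality of the rates}

\begin{thm}\label{thm-sharp}
If $\alpha\ne0$, the left sides of \eqref{main-pauli2} and \eqref{main-massive} are not $o(\Phi(t))$ as $t\to\infty$. If $\beta\ge3/4$, the left side of \eqref{main-massless} is not $o(\Phi(t^2))$.
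\end{thm}

\begin{proof}
Take $f$ from Lemma \ref{lem-lower}. For any self-adjoint $H$ and $\tau>0$,
\[
e^{-\tau|H|}=\frac1\pi\int_\R\frac\tau{\tau^2+t^2}\,e^{-itH}\,dt .
\]
Suppose that $\|e^{-itP}\pc\|_{L^1\to L^\infty}=o(\Phi(t))$. Since $\beta>0$, we have $\int_1^\infty\tau(\tau^2+t^2)^{-1}\Phi(t)\,dt\lesssim\Phi(\tau)$ and $1/\tau=o(\Phi(\tau))$. It follows that $\jp{f,e^{-\tau P}\pc f}=o(\Phi(\tau))$. But this quantity is at least $e^{-1}e_f(\tau^{-1/2})\gtrsim\Phi(\tau)$, a contradiction.

For $m>0$ take $H=D_m-m$. As $f^\dn=0$, the decomposition in \eqref{massive} gives
\[
\jp{f,e^{-\tau|H|}\jp D^{-s}\pc f}\ge\tfrac12\jp{f,e^{-\tau(E-m)}\jp D^{-s}\pc f}\gtrsim e_f(\tau^{-1/2}),
\]
and we conclude in the same way. For $m=0$ take $H=D$. Then $\jp{f,e^{-\tau|D|}\jp D^{-s}\pc f}\gtrsim e_f(1/\tau)\gtrsim\Phi(\tau^2)$. The argument applies with $\Phi(t^2)$ in place of $\Phi(t)$, because $2-2\beta<1$.
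\end{proof}

\section{\bf Strichartz estimates for the Pauli operator}\label{sec-str}

\begin{thm}
Let $B$ satisfy Assumption \ref{ass} with $\alpha\ge0$. Let $2<p<\infty$ and $1/q+1/p=1/2$. Then \eqref{main-str} holds if $p\beta<2$ and fails if $p\beta>2$. For $P_+$ it holds for all such $p$.
\end{thm}

\begin{proof}
Divide the plane into squares $\square$ of side $1/N$, and put $\|u\|_{(p)}=(\sum_\square\|u\|_{L^2(\square)}^p)^{1/p}$. For $-1\le j\le5$ let $\mathcal U_j(t)=e^{-itP}(D/N)^j\varphi(|D|/N)$. By the first bound in \eqref{kernel}, $\mathcal U_j(t)\mathcal U_j(t')^*$ maps $\|\cdot\|_{(1)}$ to $\|\cdot\|_{(\infty)}$ with norm $O(\jp{N^2(t-t')}^{-1})$. It is also bounded on $L^2$. Interpolation, the Hardy--Littlewood--Sobolev inequality and the $TT^*$ argument give
\[
\big\|\,\|\mathcal U_j(t)f\|_{(p)}\big\|_{L^q_t}\lesssim N^{-2/q}\,\|\id_{[N/2,2N]}(|D|)f\| .
\]
If $p\beta<2$, then $\|w_N\|_{L^p(\square)}\lesssim N^{-2/p}$ uniformly in $N$ and $\square$. So Proposition \ref{prop-bern} shows that $u_N=\mathcal U_0(t)f$ satisfies $\|u_N\|_{L^p}\lesssim N^{1-2/p}\max_j\|\mathcal U_j(t)f\|_{(p)}$. For the lower component this holds for every $p$. Since $1-2/p=2/q$,
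\[
\|u_N\|_{L^q_tL^p_x}\lesssim\|\id_{[N/2,2N]}(|D|)f\| .
\]
The Fourier transform of $u_N$ in time is supported in $N^2/4\le|\tau|\le4N^2$. We apply the Littlewood--Paley inequality in $t$ for $L^p$-valued functions \cite[Ch.~5]{hnvw}, and then Minkowski's inequality. As $2\le p,q<\infty$, this gives
\[
\Big\|\sum_Nu_N\Big\|_{L^q_tL^p_x}\lesssim\Big\|\Big(\sum_N|u_N|^2\Big)^{\frac12}\Big\|_{L^q_tL^p_x}\le\Big(\sum_N\|u_N\|^2_{L^q_tL^p_x}\Big)^{\frac12}\lesssim\|f\| .
\]

Conversely, let $\beta>0$, take $f$ from Lemma \ref{lem-lower}, and put $u=\id_{(0,N]}(|D|)f$. Then $\|u\|^2=e_f(N)$, and ${\rm Re}\jp{f,e^{-itP}u}\ge\frac12e_f(N)$ for $|t|\le N^{-2}$. Since $f\in L^{p'}$, the estimate \eqref{main-str} applied to $u$ implies $N^{-2/q}e_f(N)^{1/2}\lesssim1$. By Lemma \ref{lem-lower} this fails as $N\to0$ if $p\beta>2$.
\end{proof}

\end{document}
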